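# Inner products on the cotangent bundle of a mapping space: the threshold is order −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stacey showed that the cotangent bundle of a smooth loop space has an inner product which becomes locally trivial after the structure group is altered, and that the loop group itself preserves no inner product. We extend the existence theorem to $C^\infty(N,M)$ for every closed manifold $N$, and we determine how large the alteration must be. For an explicit natural inner product, it suffices to correct the gauge group by pseudodifferential operators that have order $-1+\varepsilon$ for every $\varepsilon>0$. Corrections of order $-1$ suffice, for some inner product, exactly when the structure group reduces to a compact subgroup of the gauge group. Pontryagin classes obstruct this, with examples in every positive dimension of $N$.

## 1. Introduction

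### 1.1 Previous results

The cotangent spaces of $LM=C^\infty(S^1,M)$ are spaces of distributions. Inner products on them are the key ingredient in Stacey's construction of a Dirac operator on $LM$ [S1, S3]. The main theorem of [S1, §1.3] has two halves.

1. $T^*LM$ has a *weakly locally trivial* inner product. This means that, in suitable loop-group trivialisations, the inner products on the fibres are all equivalent to a fixed one, and that these trivialisations can be altered by a homotopy to become isometries.
2. With structure group $LO_n$ there is no *locally trivial* inner product: the full loop group preserves no inner product on the model space.

The strongest later result I know is in [S2]. There Stacey obtains a natural inner product on $T^*LM$ that is locally trivial for an "expanded loop group". Both papers use holonomy to reduce to polynomial loops, so the method is specific to the circle.

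In [S2], multiplication by $z$ is made isometric by replacing it with a weighted shift. The weights tend to $r^{\mp1}$ at frequency $\pm\infty$, where $r>1$. This alteration has order $0$ and is not compact. Other weights on the model space are studied in the appendix of [S1]. These papers do not determine how small the alteration can be.

### 1.2 Setting

Let $N$ be a closed connected Riemannian manifold of dimension $d\ge1$, and let $M$ be a Riemannian $n$-manifold. Let $\mathcal M$ be a component of $C^\infty(N,M)$. Then $T_f\mathcal M=\Gamma(f^*TM)$, and $T_f^*\mathcal M$ is its strong dual. Inner products are continuous and positive definite. Smoothness is meant as in [KM], so it can be tested on finite-dimensional smooth families.

Fix $f_0\in\mathcal M$, put $E=f_0^*TM$, and let $\mathcal G=\Gamma(O(E))$ be the gauge group. A *gauge frame* over an open set $O\subset\mathcal M$ is a smooth family of isometric bundle isomorphisms $\tau(f):E\to f^*TM$, $f\in O$. These are the standard trivialisations of $T\mathcal M$.

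Let $\Psi^m$ denote the pseudodifferential operators of order $m$ on $E$ (see §2), and put
$$\Psi^{m+}=\bigcap_{\varepsilon>0}\Psi^{m+\varepsilon}.$$
Let $\mathcal J$ be one of the ideals $0\subset\Psi^{-1}\subset\Psi^{-1+}$ of $\Psi^0$. Define the group
$$\mathcal G_{\mathcal J}=\{uU:\ u\in\mathcal G,\ \ U,U^{-1}\in1+\mathcal J\},$$
and call $u$ the *symbol* of $uU$. A *$\mathcal J$-frame* is a family $\tau(f)U(f):\Gamma(E)\to T_f\mathcal M$, where $\tau$ is a gauge frame and $f\mapsto U(f)^{\pm1}-1$ is smooth into $\mathcal J$.

We call a frame, or an element of $\mathcal G_{\mathcal J}$, *isometric* if its transpose preserves the inner products under consideration. An inner product on $T^*\mathcal M$ is *$\mathcal J$-locally trivial* if, for some fixed inner product on $\Gamma(E)'$, isometric $\mathcal J$-frames cover $\mathcal M$.

### 1.3 New results

Fix a sequence with $\mu_1\ge1$ and $\mu_{k+1}\ge2\mu_k$, for example $\mu_k=2^k$. Let $L_f=1+\nabla^*\nabla$, where $\nabla$ is the pulled-back Levi-Civita connection on $f^*TM$. Put
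$$B_f=\prod_{k\ge1}\Big(1+\frac{L_f}{\mu_k}\Big)^{-1/2},\qquad \langle\alpha,\beta\rangle_f=\langle B_f\alpha,B_f\beta\rangle_{L^2}.\tag{1}$$
The operator $B_f$ is injective and smoothing. So (1) is an inner product on $T_f^*C^\infty(N,M)$, and it is evidently invariant under $\mathrm{Isom}(N)\times\mathrm{Isom}(M)$. Write $B_0=B_{f_0}$.

**Theorem A (order $-1+\varepsilon$ suffices).** *For every $N$ and $M$, the inner product (1) is $\Psi^{-1+}$-locally trivial. More precisely:*

1. *Every gauge frame $\tau$ is smoothly homotopic, through $\Psi^{-1+}$-frames, to an isometric frame $\tau U$.*
2. *There is also an $L^2$-orthogonal $\Psi^{-1+}$-frame $\tau V$ with $B_f\,\tau V=\tau U\,B_0$. Thus the Hilbert completions form a smooth bundle, trivialised simultaneously with $T^*\mathcal M$.*
3. *Every $u\in\mathcal G$ is the symbol of an isometric element of $\mathcal G_{\Psi^{-1+}}$.*
4. *Given any nondecreasing unbounded $\omega:[1,\infty)\to[1,\infty)$, the $\mu_k$ can be chosen so that $\omega(L_{f_0})^{-1}(U-1)$ is bounded $H^s\to H^{s+1}$ for all $s$.*

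By the last part, the correction need only miss order $-1$ by an arbitrarily slowly growing factor. If we give up naturality, we also obtain the first half of Stacey's theorem in its original form, for every source manifold.

**Theorem B.** *For every $N$ and $M$, the bundle $T^*\mathcal M$ has a weakly locally trivial inner product. There is a cover by gauge frames in which the inner product on each fibre is equivalent to one fixed inner product. These frames are homotopic, through $\Psi^{-1+}$-frames, to isometric frames.*

**Theorem C (order $-1$ does not suffice).**

1. *For any inner product on $\Gamma(E)'$, the symbols of the isometric elements of $\mathcal G_{\Psi^{-1}}$ lie in a compact subgroup of $\mathcal G$.*
2. *The following are equivalent:*
   - (i) *$T^*\mathcal M$ has a $\Psi^{-1}$-locally trivial inner product;*
   - (ii) *$T^*\mathcal M$ has a $0$-locally trivial inner product;*
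   - (iii) *$\mathcal M$ is covered by gauge frames whose transition functions lie in a compact subgroup of $\mathcal G$.*
3. *Suppose that $N$ is orientable and that, for some $k$ with $4k>d$, the Pontryagin class $p_k(TM)$ is nonzero on $\pi_{4k}(M)$. Then (i)–(iii) fail on a component of constant maps. For every orientable $N$ there is a closed simply connected $M$ of this kind.*

Theorem C strengthens the second half of Stacey's theorem: it treats every reduction of the structure group, and it allows corrections of order $-1$. To my knowledge, Theorems A and C are new even for $N=S^1$, and Theorem B is new for $d\ge2$.

**Sources of ideas.** The operator $X$ in §3 is Hastings's "quantum belief propagation" operator [Ha], in its symmetric form. Section 5 uses a positive commutator in the style of Mourre [Mo]. It absorbs a lower-order term by working at high regularity, as in radial point estimates [Va]. Theorem C(2) is analogous to the Cohen–Stacey criterion for Fourier decompositions of loop bundles [CS]. Pseudodifferential structure groups on mapping spaces appear, for other purposes, in [LRST].

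## 2. Operator calculus

Let $\nabla^0$ be the pulled-back connection on $E$. Let $H^s$ be the Sobolev spaces of sections, and write $\|\cdot\|$ for the $L^2$ norm. We complexify where necessary.

Let $\mathcal D$ be the set of operators $\nabla^0_Z+c$, with $Z$ a vector field and $c\in\Gamma(\operatorname{End}E)$. We define $\Psi^m$ as the space of operators $T$ on $\Gamma(E)$ for which all the seminorms
$$\|\operatorname{ad}_{D_1}\cdots\operatorname{ad}_{D_k}T\|_{H^{s+m}\to H^s}\qquad(k\ge0,\ D_i\in\mathcal D,\ s\in\mathbb R)$$
are finite, with the topology they define. By the commutator characterisation [Be, CM], this is Hörmander's class $\Psi^m_{1,0}$. The proofs use only the definition just given.

Each $\Psi^m$ is complete. By the Leibniz rule, composition $\Psi^m\times\Psi^{m'}\to\Psi^{m+m'}$ is continuous, and likewise for the classes $\Psi^{m+}$. Elements of $\mathcal D$ have scalar principal symbol, so commuting with them does not raise the order of a differential operator. Hence differential operators of order $k$ lie in $\Psi^k$, with continuous dependence on their coefficients.

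The topology of $\Psi^0$ is also defined by the seminorms
$$\sum_{I\subset\{1,\dots,k\}}\|\operatorname{ad}_{D_I}T\|_{H^s\to H^s},$$
where $D_I$ runs over the subwords of $D_1,\dots,D_k$. These are submultiplicative, so $\Psi^0$ is a projective limit of Banach algebras. Consequently, a linear equation $\dot U=XU$, $U(0)=1$, with $X$ smooth in $\Psi^0$, has a unique solution in $\Psi^0$. The solution is invertible, and both it and its inverse depend smoothly on parameters.

Let $\mathcal A$ be the affine Fréchet space of metric connections on $E$. Put $\nu(t)=\frac12\#\{k:\mu_k\le t\}$, so that $\nu(t)=O(1+\log t)$, and put
$$w(\lambda)=\tfrac12\sum_k\log\Big(1+\frac{\lambda}{\mu_k}\Big)=\int_1^\infty\Big(\frac1t-\frac1{t+\lambda}\Big)\nu(t)\,dt .$$
For $\nabla\in\mathcal A$, set
$$L=1+\nabla^*\nabla,\qquad R(t)=(t+L)^{-1},\qquad W=w(L),\qquad B=e^{-W}.$$
This $B$ is the product in (1). A subscript $0$ refers to $\nabla^0$. The difference $L-L_0$ is a differential operator of order at most one.

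**Lemma 1.** *Let $b\mapsto\nabla_b$ be a smooth family with $b$ in an open subset of $\mathbb R^p$. The bounds below hold in every seminorm, locally uniformly in $b$.*

1. *For $0\le\theta\le1$ and $t\ge1$, the map $b\mapsto R_b(t)$ is smooth into $\Psi^{-2\theta}$. It and all its $b$-derivatives are $O(t^{\theta-1})$.*
2. *$W_b\in\Psi^{0+}$, and $b\mapsto W_b-W_0$ is smooth into $\Psi^{-1+}$.*
3. *The map $(t,b)\mapsto e^{itW_b}$, $t\in\mathbb R$, is smooth into $\Psi^{0+}$. It and all its $b$-derivatives grow at most polynomially in $t$.*

*Proof.* By elliptic estimates, duality and interpolation, $\|L_b^{s/2}\cdot\|$ is equivalent to the $H^s$ norm, locally uniformly in $b$.

(1) The spectral theorem gives $\|R_b(t)\|_{H^{s-2\theta}\to H^s}=O(t^{\theta-1})$. If $\delta$ is $\operatorname{ad}_D$ or a partial derivative in $b$, then $\delta R=-R(\delta L)R$. So any iterate of such operations, applied to $R$, is a finite sum of terms
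$$R\,P_1R\cdots P_jR,$$
where the $P_i$ are smooth families of differential operators of order at most two. Each $P_iR$ is bounded on every $H^s$, uniformly in $t$. This gives the bounds. The resolvent identity then gives smoothness in $(t,b)$.

(2) We have
$$W_b=\int_1^\infty t^{-1}L_bR_b(t)\,\nu(t)\,dt,\qquad W_b-W_0=\int_1^\infty R_0(t)(L_b-L_0)R_b(t)\,\nu(t)\,dt.\tag{2}$$
Let $0<\varepsilon<1$. Taking $\theta=1-\varepsilon$ in part (1), the first integrand is $O(t^{-1-\varepsilon}\nu(t))$ in $\Psi^{2\varepsilon}$. Taking $\theta=(1-\varepsilon)/2$ for both resolvents, the second integrand and all its $b$-derivatives are $O(t^{-1-\varepsilon}\nu(t))$ in $\Psi^{-1+2\varepsilon}$. These bounds are integrable.

(3) The unitary operator $e^{itW_b}$ commutes with $L_b$, so it is bounded on each $H^s$ uniformly in $t$. On smooth sections, Duhamel's formula gives
$$[D,e^{itW}]=i\int_0^te^{i\sigma W}[D,W]e^{i(t-\sigma)W}\,d\sigma .$$
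Iterating, a $k$-fold commutator of $e^{itW}$ is a finite sum of integrals over regions of volume $O((1+|t|)^k)$. Each integrand is a product of exponentials and at most $k$ iterated commutators of $W$. By part (2), each of the latter loses at most $\varepsilon/k$ derivatives, for any $\varepsilon>0$. Hence $e^{itW_b}$ is polynomially bounded in $\Psi^{0+}$.

Now use the identities
$$e^{itW}-e^{it'W}=i\int_{t'}^tWe^{i\sigma W}d\sigma,\qquad e^{itW_b}-e^{itW_{b'}}=i\int_0^te^{i\sigma W_b}(W_b-W_{b'})e^{i(t-\sigma)W_{b'}}d\sigma .$$
They give continuity in $\Psi^{0+}$, and then differentiability, with
$$\partial_be^{itW}=i\int_0^te^{i\sigma W}(\partial_bW)e^{i(t-\sigma)W}d\sigma.$$
The higher derivatives and their polynomial bounds follow by induction. ∎

## 3. Proof of Theorem A

**Proposition 2.** *There are smooth maps $U,V:\mathcal A\to1+\Psi^{-1+}$, whose pointwise inverses are also smooth into $1+\Psi^{-1+}$, such that $U(\nabla^0)=V(\nabla^0)=1$, each $V(\nabla)$ is $L^2$-orthogonal, and*
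$$B_\nabla V(\nabla)=U(\nabla)B_0 .\tag{3}$$
*Moreover,*
$$U(\nabla)-1\equiv-w'(L_0)(L_\nabla-L_0)\pmod{\Psi^{-2+}}.\tag{4}$$

*Proof.* Consider the path $\nabla_r=\nabla^0+r(\nabla-\nabla^0)$, and let a dot denote $\partial_r$. We allow $\nabla$ to depend smoothly on further parameters. By Lemma 1, $\dot W$ is smooth into $\Psi^{-1+}$. It is real and symmetric.

Define smooth functions on $\mathbb R$ by
$$x(\delta)=-\frac{\tanh\delta}{\delta},\qquad y(\delta)=\frac{\operatorname{sech}\delta-1}{\delta}.$$
Since $e^\delta\tanh\delta+\operatorname{sech}\delta=e^\delta$, they satisfy
$$e^\delta x(\delta)-y(\delta)=\frac{1-e^\delta}{\delta}.\tag{5}$$
Both functions, and all their derivatives, are in $L^2(\mathbb R)$. Hence $x(\delta)=\int\hat x(t)e^{it\delta}dt$ with $(1+|t|)^k\hat x\in L^1$ for every $k$, and likewise for $y$. Put
$$X=\int\hat x(t)\,e^{itW}\dot We^{-itW}dt,\qquad Y=\int\hat y(t)\,e^{itW}\dot We^{-itW}dt .$$
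By Lemma 1, these integrals converge in $\Psi^{-1+}$ and are smooth in all parameters.

At a fixed $r$, take a real orthonormal eigenbasis of $L$. Let $w_i$ be the corresponding eigenvalues of $W$, and write $\delta=w_i-w_j$. The matrix entries of $X$ and $Y$ are
$$X_{ij}=x(\delta)\dot W_{ij},\qquad Y_{ij}=y(\delta)\dot W_{ij}.$$
So $X$ and $Y$ are real. Since $y$ is odd, $Y$ is skew-adjoint.

We have $W_r\ge0$, and $W_r-W_0$ is a smooth family of bounded operators on $L^2$. Duhamel's formula therefore shows that $B_r$ is norm-differentiable, with
$$\dot B=-\int_0^1e^{-\sigma W}\dot We^{-(1-\sigma)W}d\sigma,\qquad \dot B_{ij}=e^{-w_i}\,\frac{1-e^\delta}{\delta}\,\dot W_{ij}.$$
By (5), this says that
$$\dot B=XB-BY .$$

Solve $\dot U=XU$ and $\dot V=YV$ in $\Psi^0$, with $U=V=1$ at $r=0$. Then $V$ is orthogonal and $\partial_r(U^{-1}BV)=0$. Define $U(\nabla)$ and $V(\nabla)$ to be the values at $r=1$. This gives (3). The formulas
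$$U(\nabla)-1=\int_0^1XU\,dr,\qquad U(\nabla)^{-1}-1=-\int_0^1U^{-1}X\,dr,$$
and their analogues for $V$, give smoothness into $\Psi^{-1+}$.

It remains to prove (4). The operator $L_0$ is a finite sum of products of two elements of $\mathcal D$, and $L-L_0$ has order at most one. So $\operatorname{ad}_L$ maps $\Psi^m$ continuously to $\Psi^{m+1}$. Estimating as in (2), we get
$$[W,\dot W]=\int_1^\infty R(t)[L,\dot W]R(t)\,\nu(t)\,dt\in\Psi^{-2+},$$
continuously in $r$. Also,
$$e^{itW}\dot We^{-itW}-\dot W=i\int_0^te^{i\sigma W}[W,\dot W]e^{-i\sigma W}d\sigma .$$
Since $x(0)=-1$, it follows that $X+\dot W$ is continuous in $r$ with values in $\Psi^{-2+}$. So is $X(U-1)$. Hence, modulo $\Psi^{-2+}$,
$$U(\nabla)-1\equiv\int_0^1X\,dr\equiv-(W_\nabla-W_0).$$

Put $P=L_\nabla-L_0$. Then $PR_\nabla-R_0P=R_0([L_0,P]-P^2)R_\nabla$, so (2) gives
$$W_\nabla-W_0=w'(L_0)P+\int_1^\infty R_0^2\big([L_0,P]-P^2\big)R_\nabla\,\nu(t)\,dt .$$
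The middle factor has order two. Apply Lemma 1(1) to the three resolvents, with values of $\theta$ summing to $2-\varepsilon$. The integrand is then $O(t^{-1-\varepsilon}\nu(t))$ in $\Psi^{-2+2\varepsilon}$. This proves (4). ∎

*Proof of Theorem A.* For $\alpha\in\Gamma(E)'$, put $\|\alpha\|_\nabla=\|B_\nabla\alpha\|$. This is the norm of the functional $\alpha\circ B_\nabla$ on $L^2$. Since $V$ is orthogonal, (3) gives
$$\|\alpha\|_\nabla=\|\alpha\circ U(\nabla)\|_{\nabla^0}.\tag{6}$$

A gauge frame $\tau$ over $O$ carries the connections on the bundles $f^*TM$ to a smooth map $f\mapsto\nabla(f)$ from $O$ to $\mathcal A$, and $B_f\tau=\tau B_{\nabla(f)}$. By (6), the frame $\tau U(\nabla(f))$ is isometric. The frames
$$\tau\,U\big(\nabla^0+s(\nabla(f)-\nabla^0)\big),\qquad0\le s\le1,$$
give the homotopy. This proves part 1.

Part 2 follows from (3), since $B_f$ identifies the completion of $T_f^*\mathcal M$ isometrically with $L^2(f^*TM)$.

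For part 3, take $\nabla=u\nabla^0u^{-1}$. Then $B_\nabla=uB_0u^{-1}$, so $\|\alpha\circ u\|_{\nabla^0}=\|\alpha\|_\nabla$. By (6), the operator $U(\nabla)^{-1}u$ is isometric, and its symbol is $u$.

For part 4, choose the $\mu_k$ so that $\omega(\mu_k)\ge k$. Then $\nu\le\omega$. Since $\mu_{k+1}\ge2\mu_k$,
$$\lambda w'(\lambda)=\tfrac12\sum_k\frac{\lambda}{\lambda+\mu_k}\le\nu(\lambda)+1\le2\omega(\lambda).$$
Thus $\omega(L_0)^{-1}w'(L_0)$ gains two derivatives, while $L_\nabla-L_0$ loses one. The claim follows from (4). ∎

This proof applies to any smooth family of metric connections on the bundles $f^*TM$. We use that freedom next.

## 4. Proof of Theorem B

**Lemma 3.** *Let $\mathcal C_1,\mathcal C_2,\dots$ be compact subsets of $\mathcal A$. If the $\mu_k$ grow fast enough, then $\|\cdot\|_\nabla$ is equivalent to $\|\cdot\|_{\nabla^0}$ for every $\nabla\in\bigcup_j\mathcal C_j$.*

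*Proof.* For $m\ge1$, the operator $L_\nabla^m-L_0^m$ has order at most $2m-1$. By Sobolev interpolation there are constants $C_{j,m}$ such that
$$|\langle(L_\nabla^m-L_0^m)\phi,\phi\rangle|\le\tfrac12\langle L_0^m\phi,\phi\rangle+C_{j,m}\|\phi\|^2\qquad(\nabla\in\mathcal C_j,\ \phi\in\Gamma(E)).\tag{7}$$
Require that $\mu_m\ge4^m\max_{j\le m}C_{j,m}$.

Write $\prod_k(1+\lambda/\mu_k)=\sum_me_m\lambda^m$. Then $e_0=1$, and for $m\ge1$,
$$0<e_m\le\Big(\sum_k\mu_k^{-1}\Big)^{m-1}\sum_{k\ge m}\mu_k^{-1}\le\frac{2^m}{\mu_m}.$$
Hence $C_j:=\sum_{m\ge1}e_mC_{j,m}$ is finite.

Put $q_\nabla(\phi)=\sum_me_m\langle L_\nabla^m\phi,\phi\rangle\in[0,\infty]$. By the spectral theorem, this equals $\|B_\nabla^{-1}\phi\|^2$ on $B_\nabla L^2$ and is infinite elsewhere. Summing (7) gives
$$q_\nabla\le\tfrac32q_{\nabla^0}+C_j\|\cdot\|^2,\qquad\tfrac12q_{\nabla^0}\le q_\nabla+C_j\|\cdot\|^2 .$$
Both forms dominate $\|\cdot\|^2$, so they are equivalent. The lemma follows because $\|\alpha\|_\nabla=\sup\{\alpha(\phi):q_\nabla(\phi)\le1\}$. ∎

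*Proof of Theorem B.* We first deform the identity of $\mathcal M$ into a $\sigma$-compact set. Embed $M$ in a Euclidean space, with a tubular neighbourhood $\Omega$ and retraction $\pi:\Omega\to M$. Put $\epsilon(f)=\min\{1,\operatorname{dist}(f(N),\Omega^c)\}$.

The manifold $\mathcal M$ is separable, metrisable and smoothly paracompact [KM, §§16, 42]. Choose a dense sequence $(f_i)$ in $\mathcal M$. Choose a locally finite smooth partition of unity $(\chi_i)$ subordinate to the open cover by the sets $\{f:\sup|f-f_i|<\epsilon(f)\}$. Then
$$\Phi_r(f)=\pi\circ\Big((1-r)f+r\sum_i\chi_i(f)f_i\Big),\qquad0\le r\le1,$$
is a smooth homotopy of $\mathcal M$ with $\Phi_0=\mathrm{id}$.

The image of $\Phi_1$ lies in the set $\Sigma$ of elements of $\mathcal M$ of the form $\pi\circ\sum_{i\le k}c_if_i$. This set is a countable union of continuous images of open subsets of Euclidean spaces, so it is $\sigma$-compact.

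Parallel transport along the paths $r\mapsto\Phi_r(f)(x)$ gives smooth isometric bundle isomorphisms $J(f):\Phi_1(f)^*TM\to f^*TM$. Equip $f^*TM$ with the connection transported from $\Phi_1(f)^*TM$ by $J(f)$.

Take countably many gauge frames $\tau_j$ whose domains $O_j$ cover $\mathcal M$. Let $\nabla_j:O_j\to\mathcal A$ represent the pulled-back Levi-Civita connections in these frames. The gauge frames $J(f)\tau_j(\Phi_1(f))$, defined over $\Phi_1^{-1}(O_j)$, also cover $\mathcal M$. In them, the new connections are $\nabla_j(\Phi_1(f))$. These all lie in the $\sigma$-compact set $\bigcup_j\nabla_j(\Sigma\cap O_j)$.

Choose the $\mu_k$ by Lemma 3 for this set, and define an inner product by (1) using the new connections. Lemma 3 gives the asserted equivalence. The proof of Theorem A(1) gives the homotopy to isometric frames. ∎

## 5. Eigendistributions survive perturbations of order −1

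Multiplication by a nonconstant function has uncountably many eigenvalues on distributions, with delta functions as eigenvectors. The next result shows that no perturbation of order $-1$ can remove this phenomenon. The perturbation need not be small or symmetric.

**Proposition 4.** *Let $h$ be a smooth symmetric endomorphism of $E$ with nonconstant trace, and let $S\in\Psi^{-1}$. Then the transpose of $h+S$ has uncountably many real eigenvalues on $\Gamma(E)'$.*

*Proof.* **Step 1: a positive commutator.** Some ordered eigenvalue of $h(x)$ is a nonconstant continuous function on $N$. So $\bigcup_x\operatorname{spec}h(x)$ contains an interval. On the Hilbert–Schmidt unit sphere bundle of $\operatorname{End}E$, consider the smooth function
$$q(x,\rho)=\operatorname{tr}(\rho^*h(x)\rho).$$
By Sard's theorem, almost every $\lambda$ in the interval is a regular value of $q$. We show that every such $\lambda$ is an eigenvalue. Put $a=h-\lambda$.

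We claim that there are a vector field $Z$ and a constant $\kappa\ge0$ such that, pointwise,
$$\nabla^0_Za+\kappa a^2\ge1 .\tag{8}$$

Suppose that $\ker a(x)\neq0$. Consider the covectors
$$Z\longmapsto\operatorname{tr}\big(\rho^*(\nabla^0_Za)\rho\big),\qquad\text{where }|\rho|=1\text{ and }a(x)\rho=0 .$$
They form a compact convex subset of $T_x^*N$, because they are a linear image of the set of positive semidefinite trace-one operators $\rho\rho^*$ on $\ker a(x)$. This subset does not contain $0$. Otherwise $(x,\rho)$ would be a critical point of $q$ with value $\lambda$, since $a(x)\rho=0$ already makes the vertical derivative vanish.

By separation, there is a vector $Z_x$ on which all these covectors are positive. Taking $\rho$ of rank one shows that $\nabla^0_{Z_x}a$ is positive definite on $\ker a(x)$. Therefore $\nabla^0_{Z_x}a+\kappa a(x)^2>0$ for large $\kappa$. Where $a(x)$ is invertible, this holds with $Z_x=0$. The inequality is open in $x$ and linear in $(Z,\kappa)$. A finite partition of unity and a rescaling now give (8).

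**Step 2: an estimate that improves with regularity.** The operator $D=\nabla^0_Z+\frac12\operatorname{div}Z$ belongs to $\mathcal D$ and is formally skew-adjoint. Put $a'=[D,a]=\nabla^0_Za$, and
$$\|\phi\|_{(m)}^2=\sum_{j=0}^m\|D^j\phi\|^2,\qquad\|\phi\|_{(-1)}=0.$$
Let $\mathcal H_m$ be the completion of $\Gamma(E)$ in $\|\cdot\|_{(m)}$. Below, the constants $C$ and the $O$-terms may depend on $m$.

For smooth $\phi$, put $\psi=D^m\phi$. The Leibniz rule gives, with errors measured in $L^2$,
$$D^{m+1}(a\phi)=aD\psi+(m+1)a'\psi+O(\|\phi\|_{(m-1)}),\qquad a\psi=D^m(a\phi)+O(\|\phi\|_{(m-1)}).$$
Integration by parts gives $\langle aD\psi,\psi\rangle=-\frac12\langle a'\psi,\psi\rangle$. By (8),
$$\langle a'\psi,\psi\rangle\ge\|\psi\|^2-\kappa\|a\psi\|^2\ge\|\psi\|^2-C\|a\psi\|\,\|\psi\|.$$
Pairing $D^{m+1}(a\phi)$ with $\psi$ and dividing by $\|\psi\|$, we obtain
$$(m+\tfrac12)\|D^m\phi\|\le\|D^{m+1}(a\phi)\|+C\big(\|a\phi\|_{(m)}+\|\phi\|_{(m-1)}\big).$$
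Induction on $m$, starting at $m=0$, now gives
$$\|\phi\|_{(m)}\le C\|a\phi\|_{(m+1)},\tag{9}$$
$$(m+\tfrac12)\|D^m\phi\|\le\|D^{m+1}(a\phi)\|+C\|a\phi\|_{(m)}.\tag{10}$$

Since $S$ has order $-1$, the operator $DS$ is bounded on $L^2$. Fix $m\ge1$ with
$$m+\tfrac12\ge2\|DS\|.$$
Let $\mathcal Y$ be the closure of $a\Gamma(E)$ in $\mathcal H_{m+1}$. By (9), the map $a\phi\mapsto\phi$ extends to a bounded operator $Q:\mathcal Y\to\mathcal H_m$.

**Step 3: $\mathcal Y\ne\mathcal H_{m+1}$.** Choose $x_0$ with $\ker a(x_0)\ne0$. By (8), $Z(x_0)\neq0$. Take coordinates $(t,z)$ centred at $x_0$ with $Z=\partial_t$, and an orthonormal frame of $E$ that is parallel along $Z$.

By (8), $\partial_ta$ is positive definite on $\ker a(x_0)$. First-order perturbation theory shows that, for small $\delta>0$, the matrices $a(-\delta,0)$ and $a(\delta,0)$ are invertible and have different signatures. The same then holds at $(\pm\delta,z)$ for all small $z$. So for each such $z$ there is $t_z\in(-\delta,\delta)$ at which $a(t_z,z)$ is singular.

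For a unit vector $v$ in its kernel, $|a(t,z)v|\le C|t-t_z|$. Hence
$$\|a(t,z)^{-1}\|\ge C^{-1}|t-t_z|^{-1}$$
wherever the inverse exists. By Tonelli's theorem, $a$ has no square-integrable inverse on this coordinate box.

If $\mathcal Y$ were all of $\mathcal H_{m+1}$, then by (9) every smooth section would equal $a\phi$ for some $\phi\in L^2$. Applying this to sections that extend the local frame would produce such an inverse. So $\mathcal Y$ is a proper subspace.

**Step 4: the index.** Each $\operatorname{ad}_D^iS$ is bounded $L^2\to H^1$, and hence compact on $L^2$. The formula $D^jS=\sum_i\binom ji(\operatorname{ad}_D^iS)D^{j-i}$ therefore shows three things:

- $S:\mathcal H_m\to\mathcal H_{m+1}$ is bounded;
- $S:\mathcal H_m\to\mathcal H_m$ is compact;
- $\|D^{m+1}S\phi\|\le\|DS\|\,\|D^m\phi\|+C\|\phi\|_{(m-1)}$.

Combine the last inequality with (10), with (9) for $m-1$, and with the choice of $m$. For $\eta\in\mathcal Y$ we get
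$$\|D^{m+1}SQ\eta\|\le\tfrac12\|D^{m+1}\eta\|+C\|\eta\|_{(m)}.$$

For $0\le s\le1$, define $F_s:\mathcal Y\to\mathcal H_{m+1}$ by $F_s\eta=\eta+sSQ\eta$. Then
$$\|D^{m+1}\eta\|\le2\|F_s\eta\|_{(m+1)}+C\|\eta\|_{(m)},\qquad\|\eta\|_{(m)}\le\|F_s\eta\|_{(m)}+\|SQ\eta\|_{(m)}.$$
Consequently,
$$\|\eta\|_{(m+1)}\le C\big(\|F_s\eta\|_{(m+1)}+\|SQ\eta\|_{(m)}\big).$$

Since $SQ:\mathcal Y\to\mathcal H_m$ is compact, each $F_s$ has finite-dimensional kernel and closed range. For such operators, the index takes values in $\mathbb Z\cup\{-\infty\}$ and is locally constant in the operator norm [Hö, §19.1]. By Step 3,
$$\operatorname{ind}F_1=\operatorname{ind}F_0=-\operatorname{codim}\mathcal Y<0.$$

So some nonzero continuous functional on $\mathcal H_{m+1}$ vanishes on the range of $F_1$, which contains $(a+S)\Gamma(E)$. Its restriction to the dense subspace $\Gamma(E)$ is a nonzero distribution $\alpha$ with $\alpha\circ(h+S)=\lambda\alpha$. ∎

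## 6. Proof of Theorem C

**Part 1.** Let $g\in\mathcal G_{\Psi^{-1}}$ be isometric, with symbol $u$. Then $g+g^{-1}=h+S$, where $h=u+u^*$ and $S\in\Psi^{-1}$. The transpose of $g+g^{-1}$ is symmetric for the given inner product, so its eigenvectors for distinct eigenvalues are orthogonal.

The space $\Gamma(E)'$ is separable and the inner product is continuous. So there are only countably many eigenvalues. By Proposition 4, $\operatorname{tr}u=\frac12\operatorname{tr}h$ is constant on $N$.

The symbols of isometric elements form a subgroup of $\mathcal G$. Its linear span $\mathfrak A\subset\Gamma(\operatorname{End}E)$ is therefore a unital $*$-algebra, all of whose elements have constant trace. In particular, $\operatorname{tr}(c(x)^*c(x))$ is independent of $x$ for every $c\in\mathfrak A$. Evaluation at a point is thus injective on $\mathfrak A$, so $\dim\mathfrak A\le n^2$.

The group $K=\mathfrak A\cap\mathcal G$ is closed and bounded in $\mathfrak A$, hence compact. It contains all the symbols.

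**Part 2.** Suppose that isometric $\Psi^{-1}$-frames $\tau_iU_i$ cover $\mathcal M$. Their transition functions are isometric elements of $\mathcal G_{\Psi^{-1}}$ with symbols $\tau_i^{-1}\tau_j$. By Part 1, these symbols lie in $K$. So (i) implies (iii).

Suppose (iii) holds for a compact group $K'$. Average the inner product $\langle\cdot,\cdot\rangle_{f_0}$ over $K'$. The resulting norm of $\alpha$ is at most the supremum of $|\alpha|$ on the bounded set $\{uB_0\phi:u\in K',\ \|\phi\|\le1\}\subset\Gamma(E)$, so it is continuous. The gauge frames transport this invariant inner product consistently to $T^*\mathcal M$. This proves (ii). Trivially, (ii) implies (i).

**Part 3.** Assume (i). We first derive a splitting of the pullback of $TM$ by the evaluation map $\mathrm{ev}:\mathcal M\times N\to M$.

The algebra $\mathfrak A\otimes\mathbb C$ is a finite-dimensional $C^*$-algebra, so it is isomorphic to $\bigoplus_jM_{n_j}(\mathbb C)$. Its matrix units are smooth bundle endomorphisms. They give a decomposition
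$$E\otimes\mathbb C=\bigoplus_j\mathbb C^{n_j}\otimes F_j,$$
where the $F_j$ are nonzero vector bundles on $N$ and $K$ acts only on the factors $\mathbb C^{n_j}$. The $K$-valued transition functions therefore define complex vector bundles $E_j$ on $\mathcal M$, with
$$\mathrm{ev}^*TM\otimes\mathbb C\cong\bigoplus_jE_j\boxtimes F_j.\tag{11}$$

Choose $\varphi:S^{4k}\to M$ with $p_k(\varphi^*TM)\ne0$. On a sphere, the top component of the Chern character is a nonzero multiple of the top Chern class. Hence
$$c:=\int_{S^{4k}}\operatorname{ch}(\varphi^*TM\otimes\mathbb C)\neq0 .$$

Put $l=4k-d\ge1$, $r=n^2$ and $P=(S^l)^r$. Choose disjoint closed balls $\Delta_1,\dots,\Delta_r\subset N$ and a point $x_0$ outside them. Using orientation-preserving identifications $S^l\wedge(\Delta_i/\partial\Delta_i)\cong S^{4k}$, define $\Theta:P\times N\to M$ by
$$\Theta(p,x)=\varphi(p_i\wedge x)\quad\text{for }x\in\Delta_i,$$
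and send all other points to the image under $\varphi$ of the base point. After a homotopy making it smooth, $\Theta$ is a map from $P$ to a component $\mathcal M$ of constant maps.

Pull (11) back to $P\times N$ and integrate the Chern character over $N$. If $y_i\in H^l(P;\mathbb Q)$ is the generator coming from the $i$-th sphere, we get
$$c\,(y_1+\dots+y_r)=\sum_j\Big(\int_N\operatorname{ch}F_j\Big)\operatorname{ch}(E_j|_P).\tag{12}$$

If $l$ is odd, this is impossible, since the right side lies in even degrees.

Suppose $l$ is even. The restriction of $\Theta$ to $P\times\{x_0\}$ is null-homotopic, so $\bigoplus_j(E_j|_P)^{\oplus\operatorname{rk}F_j}$ is a trivial bundle of rank $n$. Thus all the $E_j|_P$ are pulled back by one map from $P$ to a partial flag manifold of $\mathbb C^n$. The same is then true of the class (12). Its $r$-th power is
$$r!\,c^r\,y_1\cdots y_r\ne0,$$
of degree $rl>n^2$. But the flag manifold has real dimension less than $n^2$. This contradiction shows that (i) fails.

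Finally, by Bott periodicity there is, for each $k\ge1$, a real vector bundle $\xi\to S^{4k}$ of rank at least two with $p_k(\xi)\neq0$. Let $M$ be the unit sphere bundle of $\xi\oplus\mathbb R$. It is closed and simply connected, and it has a section along which $TM$ is stably isomorphic to $\xi$. Taking $4k>d$ gives the required example. ∎

**Example.** Conditions (i)–(iii) also fail for the loop space of $\mathbb{CP}^2$. Complex bundles on $S^1$ are trivial, so (11) would make $\mathrm{ev}^*T\mathbb{CP}^2\otimes\mathbb C$ a pullback from $L\mathbb{CP}^2$. But there is a map of degree two
$$(S^2\times S^1)\times S^1\longrightarrow S^2\times S^2\longrightarrow\operatorname{Sym}^2S^2=\mathbb{CP}^2 .$$
The pullback of $p_1(\mathbb{CP}^2)$ under this map is nonzero, so it cannot come from the three-manifold $S^2\times S^1$.
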